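# A short self-contained proof of the Slepian–Wolf theorem for Kolmogorov complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zimand proved that correlated strings can be compressed separately, in probabilistic polynomial time, to any lengths that satisfy the Slepian–Wolf inequalities, up to a polylogarithmic overhead. We give a simpler proof. Each sender repeatedly spends a quarter of its remaining budget on a hash value, and one counting argument shows that the inequalities survive each such step. The argument needs no single-source compression theorem and no symmetry of information. It needs only a weak randomness extractor, which we construct and analyze in full.

## 1. The theorem and earlier proofs

Fix the number $\ell$ of senders. For $x=(x_1,\dots,x_\ell)$ and $V\subseteq[\ell]$, write $x_V=(x_i)_{i\in V}$ and $x_{-V}=(x_i)_{i\notin V}$. Let $C$ denote plain Kolmogorov complexity. Logarithms are binary. Constants in $O(\cdot)$ depend only on $\ell$ and the universal machine.

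**Theorem.** There are a probabilistic algorithm $E$ and a deterministic algorithm $D$ with the following property. Let $n\ge2$ and $1/\varepsilon\ge1$ be integers, let $x_1,\dots,x_\ell\in\{0,1\}^n$, and let the integers $n_1,\dots,n_\ell$ satisfy
$$C(x_V\mid x_{-V})\le\sum_{i\in V}n_i\qquad\text{for all nonempty }V\subseteq[\ell].\tag{1}$$
Then:

- **(a)** $E(x_i,n_i,\varepsilon)$ runs in time polynomial in its input length and $1/\varepsilon$. It outputs a string $p_i$ of length at most $n_i+O(\log n\cdot\log^2(n/\varepsilon))$.
- **(b)** $D(p_1,\dots,p_\ell)=x$ with probability at least $1-\varepsilon$ over the senders' independent private coins.

Taking $\varepsilon=1/n$ gives Zimand's main theorem [Z, Theorem 1.2], with overhead $O(\log^3n)$ in place of $\log^{O_\ell(1)}n$.

### Previous results

The theorem is an algorithmic analogue of the Slepian–Wolf theorem [SW]. Muchnik [Mu] and Romashchenko [Ro] proved versions with help bits and without efficient encoding. I know of three proofs of the full statement.

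- **Zimand [Z]** builds "rich owner" graphs from the extractor of Raz, Reingold and Vadhan [RRV]. His decoder guesses the complexity profile of $x$, estimates further complexities from it, and recovers the strings one by one.
- **Bauwens [B]** gives the shortest of the three and states overhead $O(\ell\log^2(n/\varepsilon))$. He quotes an extractor whose $k$-bit prefix extracts all of the entropy $k$, simultaneously for every $k$. From it he derives a single-source compression theorem. He then eliminates the senders one at a time, using the single-source analysis and symmetry of information.
- **Bauwens and Zimand [BZ]** obtain overhead $O(\log n\cdot\log(n/\varepsilon))$, with logarithmic dependence on $\ell$. They build online invertible functions from known explicit condensers, prove a single-source theorem, and pass to many sources by random tree partitioning.

### What is new

The contribution is the proof, and specifically Lemma 2 below.

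In the inductions of [Z] and [B], a sender spends its whole budget in one step. If its string is complex given the current condition, the hash is shown to be incompressible. If its string is simple, the hash is shown to determine the string. Handling both cases is what calls for the strong extractor and the single-source analysis.

Here a sender spends only a quarter of its budget in each step. If its string is simple, *the unspent three quarters pay for describing it outright*, so nothing has to be proved about the hash. This has three consequences.

1. One lemma replaces both the single-source theorem and the reduction from many sources to one.
2. Symmetry of information is not used.
3. It suffices to extract a third of the entropy, with no requirement on prefixes. Such an extractor can be built and analyzed in a page.

Section 3 thus does the work of the earlier proofs, and Section 4 replaces the results that they cite. Section 5 notes that the same argument, with a published extractor substituted, matches the overhead of [BZ] for fixed $\ell$. I do not claim their dependence on $\ell$.

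### Borrowed ideas

Maintaining the inequalities (1) as hashes are revealed comes from [Z, B], following [Ro]. Enumerating the strings whose hashes are often overloaded comes from [BFL, MRS]. Geometrically shrinking blocks are a standard way to improve extractors [WZ, RRV]; here they drive the Slepian–Wolf induction itself.

The function in Section 4 is Trevisan's extractor [T], analyzed through the weak designs of [RRV]. It uses the code of [AGHP] and the polynomial design of [NW]. The design bound (5) is due to [HR, MZT], and we give it a short proof.

## 2. Tools

Put $N=\ell\,2^{\ell+1}n/\varepsilon$.

**Complexity.** Conditions are lists of strings, and a comma joins lists. Appending an entry to a condition, or moving one of its first $\ell$ entries among those positions, raises complexity by at most $O(1)$. We use three facts that are immediate from the definition of $C$.

- **(C1)** Fewer than $2^{k+1}$ objects $y$ satisfy $C(y\mid z)\le k$, and they can be enumerated given $z$ and $k$.
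- **(C2)** If a set of size at most $M$ can be enumerated given $z$ and $O(\log N)$ further bits, then each of its elements satisfies $C(y\mid z)\le\log M+O(\log N)$.
- **(C3)** If $y$ has $O(n)$ bits, then $C(y,y'\mid z)\le C(y\mid z)+C(y'\mid y,z)+O(\log n)$.

**Fingerprints.** Let $w$ be the least power of two with $w\ge14\log N$. Let $\mathbb K$ be the field with $2^{w/2}$ elements, written as $(w/2)$-bit strings. Since $N^7\le|\mathbb K|<N^{14}$, exhaustive search constructs $\mathbb K$ in time $\mathrm{poly}(N)$.

View $y\in\{0,1\}^n$ as the list of coefficients of a polynomial $y(\cdot)$ over $\mathbb K$. A nonzero polynomial of degree less than $n$ has fewer than $n$ roots, so
$$\Pr_{a\in\mathbb K}[\,y(a)=y'(a)\,]\le N^{-6}\qquad\text{for }y\ne y'.\tag{2}$$

**Hashing.** Put $d=w^2$, so that $\log N\le d=O(\log^2N)$. The next lemma says that few strings are hashed often into a given small set. It is proved in Section 4.

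**Lemma 1.** For $1\le m\le n$ there are functions $F_m:\{0,1\}^n\times\{0,1\}^d\to\{0,1\}^m$, computable uniformly in time $\mathrm{poly}(N)$, with the following property. For every $T\subseteq\{0,1\}^m$ with $|T|\le2^m/N$, the set
$$B(T)=\{\,y\in\{0,1\}^n:\ \Pr_s[F_m(y,s)\in T]>2/N\,\}$$
has at most $2^{3m}N^6$ elements.

## 3. Proof of the theorem

### One step

Fix $x$. Let $b$ be a list of strings, thought of as the hashes sent so far. Let $r\in\{0,\dots,n\}^\ell$ be the vector of remaining budgets, and write $r(V)=\sum_{i\in V}r_i$. Define the *excess*
$$\Phi(b,r)=\max_{V\subseteq[\ell]}\big(\,C(x_V\mid x_{-V},b)-r(V)\,\big).$$

**Lemma 2.** Suppose $r_i>0$. Let $m=\lceil r_i/4\rceil$, and let $q=F_m(x_i,s)$ for a uniformly random seed $s$. Let $r'$ be $r$ with $r_i$ replaced by $r_i-m$. Then, with probability at least $1-2^\ell/N$,
$$\Phi((b,q),r')\le\Phi(b,r)+O(d).$$

*Proof.* Write $\Phi=\Phi(b,r)$. Fix $V$, and put $z=(x_{-V},b)$ and $k=C(x_V\mid z)$, so that $k\le r(V)+\Phi$. We want
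$$C(x_V\mid z,q)\le r'(V)+\Phi+O(d).\tag{3}$$
If $i\notin V$, then $r'(V)=r(V)$ and (3) always holds. It therefore suffices to show that, for each of the $2^{\ell-1}$ sets $V\ni i$, inequality (3) fails with probability at most $2/N$.

For $\sigma\in\{0,1\}^m$, let $S_\sigma$ be the set of tuples $y=(y_j)_{j\in V}$ of $n$-bit strings such that
$$C(y\mid z)\le k\quad\text{and}\quad F_m(y_i,s')=\sigma\ \text{ for some seed }s'.$$
Note that $x_V\in S_q$. Each tuple lies in at most $2^d$ of these sets, so (C1) gives $\sum_\sigma|S_\sigma|\le2^{k+1+d}$. Hence the set of overloaded values
$$T=\{\,\sigma:\ |S_\sigma|>N\,2^{k+1+d-m}\,\}$$
has at most $2^m/N$ elements.

The parameters $n,N,m,k,V,i$ take $O(\log N)$ bits. Given them and $z$, we can enumerate every $S_\sigma$. We can then also enumerate $T$ and $B(T)$, because both only grow as the sets $S_\sigma$ grow.

*Case 1: $x_i\notin B(T)$.* With probability at least $1-2/N$ we have $q\notin T$. In that event, (C2) applied to $S_q$ gives
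$$C(x_V\mid z,q)\le k-m+O(d).$$
This implies (3), since $r'(V)=r(V)-m$.

*Case 2: $x_i\in B(T)$.* Since $4m\le r_i+3$, we have $3m\le r_i'+3$. Lemma 1 and (C2) therefore give
$$C(x_i\mid z)\le r_i'+O(\log N).$$
Put $W=V\setminus\{i\}$. Ignore $q$, and describe first $x_i$ and then $x_W$. By (C3) and the definition of $\Phi$,
$$\begin{aligned}C(x_V\mid z,q)&\le C(x_i\mid z)+C(x_W\mid x_{-W},b)+O(\log N)\\&\le r_i'+r(W)+\Phi+O(\log N).\end{aligned}$$
This implies (3), since $r_i'+r(W)=r'(V)$. ∎

### The initial excess

By (1), each $n_i\ge0$. Start with the empty list $b$ and the budgets $r_i=\min(n_i,n)$.

Given $V$, let $W=\{i\in V:n_i\le n\}$. To describe $x_V$ given $x_{-V}$, write out $x_{V\setminus W}$ in full and then, if $W$ is nonempty, apply (1) to $W$. This takes $r(V)+O(\log n)$ bits. So the initial excess is $O(\log n)\le O(d)$.

Fix an integer constant $c$ such that this bound and the $O(d)$ term in Lemma 2 are both at most $cd$. Put
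$$t=3\lceil\log n\rceil,\qquad\Delta=cd\,(\ell t+1),$$
and let $L$ be the least integer with $N^{L-1}\ge2^{\Delta+1}$.

### The algorithms

**Encoder.** Sender $i$ sets $r_i=\min(n_i,n)$ and does the following.

1. Output a self-delimiting header containing $n$, $1/\varepsilon$ and $r_i$.
2. While $r_i>0$: put $m=\lceil r_i/4\rceil$, output the hash $F_m(x_i,s)$ for a fresh random seed $s$, and subtract $m$ from $r_i$. The seeds are not sent.
3. Output $L$ fingerprints $(a,x_i(a))$, with independent uniform $a\in\mathbb K$.

**Decoder.** The headers determine all parameters and the lengths of all parts of the messages. Let $b$ be the list of all hashes from step 2, taken sender by sender. Enumerate the $\ell$-tuples $y$ of $n$-bit strings with $C(y\mid b)\le\Delta$. Output the first one that agrees with all the fingerprints.

### Length and time

Each round of step 2 replaces $r_i$ by $\lfloor3r_i/4\rfloor$. Since $(3/4)^3<1/2$, a sender performs at most $t$ rounds, and clearly also at most $n$. Its hashes have total length exactly $\min(n_i,n)$.

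The header and fingerprints take
$$O(\log N)+Lw=O(\Delta)=O(d\log n)$$
bits. All steps take polynomial time. This proves (a).

### Correctness

Reveal the hashes one at a time, in the order of the list $b$. Each seed is independent of the earlier hashes, so Lemma 2 applies at every step. There are at most $\ell\min(t,n)$ steps. Hence, except with probability $\ell n2^\ell/N=\varepsilon/2$, the final excess is at most $\Delta$.

At that point all budgets are zero, so the term $V=[\ell]$ of the excess gives
$$C(x\mid b)\le\Delta.$$
Thus $x$ appears in the decoder's enumeration.

Now fix any $b$. The enumeration contains fewer than $2^{\Delta+1}$ tuples, and the fingerprint points are independent of it. A tuple $y\ne x$ differs from $x$ in some coordinate. By (2), it agrees with that sender's fingerprints with probability at most $N^{-L}$. So the probability that some wrong tuple passes is at most
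$$2^{\Delta+1}N^{-L}\le1/N\le\varepsilon/2.$$

Outside these two failure events, the decoder halts and outputs $x$. This proves (b). ∎

## 4. Proof of Lemma 1

We write output bits as signs $\pm1$ and put $\delta=N^{-3}$.

### One bit

Split $u\in\{0,1\}^w$ into halves $u=(a,v)$, with $a\in\mathbb K$. Define
$$h_u(y)=(-1)^{\langle v,\,y(a)\rangle},$$
where $\langle\cdot,\cdot\rangle$ is the inner product of bit strings modulo 2. For $y\ne y'$, averaging over $v$ and using (2) gives
$$\mathbb E_u[h_u(y)h_u(y')]=\Pr_a[y(a)=y'(a)]\le\delta^2.$$
By Cauchy–Schwarz, every set $G\subseteq\{0,1\}^n$ therefore satisfies
$$\mathbb E_u\Big|\sum_{y\in G}h_u(y)\Big|\le\sqrt{|G|+\delta^2|G|^2}\le\delta|G|+1/\delta.\tag{4}$$

### Many bits

Identify the digits $0,\dots,w-1$ with the elements of the field $\mathbb F$ of size $w$, the digit 0 being the zero element. For $j\ge0$, let $P_j$ be the polynomial over $\mathbb F$ whose coefficients are the base-$w$ digits of $j$, with the least significant digit as constant term.

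A seed is a table $s:\mathbb F\times\mathbb F\to\{0,1\}$, which has $d=w^2$ bits. Reading it along the graph of $P_j$ gives the $w$-bit string $u_j=(s(\xi,P_j(\xi)))_{\xi\in\mathbb F}$. Define
$$F_m(y,s)=\big(h_{u_0}(y),\dots,h_{u_{m-1}}(y)\big).$$
This is computable in time $\mathrm{poly}(N)$.

The graphs overlap little. Let $A_{ij}=\{\xi\in\mathbb F:P_i(\xi)=P_j(\xi)\}$. We claim that
$$\sum_{i<j}2^{|A_{ij}|}\le3m\qquad\text{for every }j<m.\tag{5}$$

The left side counts the pairs $(i,A)$ with $i<j$ and $A\subseteq A_{ij}$. Fix $A\subseteq\mathbb F$, and cut the nonnegative integers into consecutive intervals of length $w^{|A|}$. Within an interval, the lowest $|A|$ coefficients of $P_i$ take all possible values and the others stay fixed. By interpolation, each interval contains exactly one $i$ with $P_i=P_j$ on $A$. In the interval containing $j$, this is $j$ itself. So exactly $\lfloor j/w^{|A|}\rfloor$ indices $i<j$ qualify. Summing over $A$ gives at most $j(1+1/w)^w\le3m$, which proves (5).

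### Counting the set $B=B(T)$

For $\sigma\in\{\pm1\}^m$, write $\sigma_{<j}=(\sigma_0,\dots,\sigma_{j-1})$. Let $g_j(\sigma_{<j})$ be the probability that a uniformly random completion of $\sigma_{<j}$ lies in $T$. This is the average of the two corresponding values of $g_{j+1}$. Hence $g_{j+1}-g_j=\sigma_j\,\varphi_j(\sigma_{<j})$ for some function $\varphi_j$ with $|\varphi_j|\le1$. Summing over $j$ gives
$$\mathbf 1_T(\sigma)-\frac{|T|}{2^m}=\sum_{j<m}\sigma_j\,\varphi_j(\sigma_{<j}).$$

Substitute $\sigma=F_m(y,s)$. For $y\in B$, the mean of the left side over $s$ exceeds $1/N$. Therefore
$$\frac{|B|}{N}\le\sum_{j<m}\ \mathbb E_s\sum_{y\in B}h_{u_j}(y)\,\varphi_j\big(F_m(y,s)_{<j}\big).\tag{6}$$

Fix $j$, and fix all entries of $s$ off the graph of $P_j$. The remaining randomness is $u=u_j$, which is uniform in $\{0,1\}^w$.

For $i<j$ and any $y$, the bit $h_{u_i}(y)$ now depends only on the coordinates of $u$ in $A_{ij}$. As a function of $u$, it is given by a truth table of $2^{|A_{ij}|}$ bits. Group the strings $y\in B$ according to these $j$ truth tables. By (5), there are at most $2^{3m}$ groups.

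Within a group $G$, the factor $\varphi_j(F_m(y,s)_{<j})$ is the same function of $u$ for all $y$, and its absolute value is at most 1. By (4), the group contributes at most $\delta|G|+1/\delta$ to the expectation over $u$. Sum over the groups and average over the fixed entries. This shows that each of the $m$ terms on the right of (6) is at most $\delta|B|+2^{3m}/\delta$.

Since $m\le N$, we obtain
$$\frac{|B|}{N}\le\frac{|B|}{N^2}+2^{3m}N^4.$$
As $N\ge2$, it follows that $|B|\le2^{3m}N^6$. ∎

The proof of the theorem is now complete.

## 5. Two remarks

**Smaller overhead.** Section 3 gives overhead $O(d\log n)$ for any family satisfying Lemma 1 with seed length $d\ge\log N$.

Guruswami, Umans and Vadhan [GUV, Theorem 1.5] construct, for all $k\le n$ and $\gamma>0$, a polynomial-time extractor on $n$-bit inputs with seed length $O(\log(n/\gamma))$ and at least $k/2$ output bits. Its output is $\gamma$-close to uniform on every source of min-entropy at least $k$.

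Take $k=2m$ and $\gamma=1/N$, keep $m$ output bits, and pad the seeds to a common length $d=\Theta(\log N)$. Then $|B(T)|<2^{2m}$, since otherwise the uniform distribution on $B(T)$ would violate the extractor property. If $2m>n$, this bound holds for any function. The overhead becomes $O(\log n\cdot\log(n/\varepsilon))$, as in [BZ].

**Side information.** Suppose the decoder holds a string $z_0$, and (1) holds with $z_0$ added to every condition. The same proof applies if the list $b$ starts with $z_0$. The encoders do not need to know $z_0$.
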